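# A short proof of the crossing-path theorems for ordered and convex geometric hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Füredi, Jiang, Kostochka, Mubayi and Verstraëte determined the extremal function of crossing tight paths in ordered hypergraphs, exactly for short paths and up to a constant factor for long ones. They also proved a companion theorem for cyclically ordered hypergraphs. We give a short, self-contained proof of both theorems. All upper bounds come from one injection. The proof uses no induction and no splitting theorem.

## 1. The theorems and what is new

An $r$-graph $H$ on $[n]=\{1,\dots,n\}$ is identified with its edge set. Its shadow $\partial H$ is the family of $(r-1)$-sets contained in an edge.

The tight path with $k$ edges has vertices $v_1,\dots,v_{k+r-1}$ and edges $e_t=\{v_t,\dots,v_{t+r-1}\}$ for $1\le t\le k$. Its *classes* are the lists
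$$V_i=(v_i,v_{i+r},v_{i+2r},\dots),\qquad 1\le i\le r.$$
Every edge has one vertex in each class. A copy of this path in $[n]$ is an *ordered crossing path* $P_k^r$ if the concatenated list $V_1V_2\cdots V_r$ is increasing. It is a *cyclic* (or convex geometric) $P_k^r$ if some rotation of this list is increasing.

Let $\mathrm{ex}_{\to}(n,P_k^r)$ and $\mathrm{ex}_{\circlearrowright}(n,P_k^r)$ be the largest sizes of an $r$-graph on $[n]$ with no ordered, respectively no cyclic, $P_k^r$. Every ordered copy is a cyclic copy, so $\mathrm{ex}_{\circlearrowright}\le \mathrm{ex}_{\to}$. Implied constants may depend on $k$ and $r$.

**Theorem 1** ([3, Theorem 2.1]). *Fix $k\ge1$ and $r\ge2$, and let $n\ge r+k$. Then*
$$\mathrm{ex}_{\to}(n,P_k^r)=\begin{cases}\binom nr-\binom{n-k+1}r & \text{if } k\le r+1,\\[2pt] \Theta(n^{r-1}\log n)&\text{if } k\ge r+2.\end{cases}$$

**Theorem 2** ([3, Theorem 2.2]). *Fix $k$ and $r\ge2$, and let $n\ge 2r+1$. Then*
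$$\mathrm{ex}_{\circlearrowright}(n,P_k^r)=\begin{cases}\Theta(n^{r-1})&\text{if } 3\le k\le 2r-1,\\[2pt] \binom nr-\binom{n-r}r&\text{if } k=r+1,\\[2pt] \Theta(n^{r-1}\log n)&\text{if } k\ge 2r.\end{cases}$$

### Previous work

The case $r=2$, $k=3$ is folklore in the ordered setting and is due to Braß, Károlyi and Valtr [2] in the cyclic setting. The simplest general proof I know is that of [3], with the splitting theorems it quotes proved as in [4]. It has three separate upper-bound arguments.

1. The exact bound comes from a recurrence in $n$, $k$ and $r$, obtained by gluing two vertices and solved by induction.
2. The logarithmic bound uses a decomposition into interval $r$-partite hypergraphs, extending one of Pach and Tardos [8]. An induction on $k$ then handles each piece.
3. The cyclic bound for $k\le 2r-1$ uses a second form of the splitting theorem to find a dense subgraph on $r-1$ intervals. Another induction follows, with cases according to $k$ modulo $r$.

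Anastos, Jin, Kwan and Sudakov [1] later refined the decomposition in their work on ordered matchings. The sharp bound for unordered tight paths is now known [7], but it does not prescribe the order of the vertices.

### What is new

The contribution is the proof. One injection (Lemma 3) replaces all three inductions. The splitting theorems are neither quoted nor reproved: we never cut the vertex set into intervals or pass to a dense subgraph. Instead we colour each edge by the approximate sizes of its gaps, and count the colours seen when one vertex moves.

That count is $O(\log n)$, which gives the logarithm in Theorem 1. In the cyclic case with $k\le 2r-1$, the smallest gap can be left out of the colour. The count is then $O(1)$ on average.

The argument also gives an explicit shadow bound with a constant independent of $r$. Every $r$-graph $H$ on $[n]$ with no ordered $P_k^r$ satisfies
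$$|H|\le (k-1)(3+2k\log_2 n)\,|\partial H|. \tag{1}$$

Labelling an object by the longest sequence ending at it is Seidenberg's device [9] for the Erdős–Szekeres theorem. Here it takes the place of the repeated deletion of extreme edges in [3], a method going back to Perles (see [6]). The families $G_k$ and $F$ below are variants of the constructions in [3]. That paper also has finer estimates for cyclic paths with $k\le r$ and for larger matchings, which are separate results not treated here.

## 2. Walks and heights

A *walk of length $\ell$* is a sequence $a^1,\dots,a^\ell$ in $\mathbb Z^r$ in which $a^{t+1}$ is obtained from $a^t$ by strictly increasing coordinate $t$, taken modulo $r$. Thus the coordinates move one at a time, in the order $1,2,\dots,r,1,2,\dots$. An *$i$-line* is a subset of $\mathbb Z^r$ obtained by fixing every coordinate except coordinate $i$, again taken modulo $r$.

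Write edges as increasing $r$-tuples. The edges of an ordered $P_k^r$ form a walk of length $k$. Conversely, a walk $a^1,\dots,a^k$ in $H$ is an ordered $P_k^r$ provided that
$$a^k_i<a^1_{i+1} \tag{$C_i$}$$
for $i=1,\dots,r-1$. The class $V_i$ is then the list of values taken by coordinate $i$.

For $i<r$, coordinate $i$ makes its first move before coordinate $i+1$ does. This gives the following fact.

> $(*)$ In a walk of increasing tuples, $(C_i)$ holds whenever $i<r$ and coordinate $i$ moves at most once.

Now let $A\subset\mathbb Z^r$ be a finite set whose points are coloured. The *height* of $a\in A$ is the greatest length of a monochromatic walk in $A$ ending at $a$.

**Lemma 3.** *A point of $A$ is determined by its height $t$, its colour, and the $t$-line through it.*

*Proof.* Suppose two points of height $t$ have the same colour and lie on the same $t$-line. Take a monochromatic walk of length $t$ ending at the smaller point, and append the larger point. The larger point then has height at least $t+1$, a contradiction. ∎

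Let $N_i$ be the number of pairs consisting of an $i$-line and a colour occurring on it. If $A$ has no monochromatic walk of length $k$, then all heights are at most $k-1$, so Lemma 3 gives
$$|A|\le (k-1)\max_i N_i. \tag{2}$$

## 3. The exact values

Let $k\le r+1$. For an $r$-set $a_1<\dots<a_r$ in $[n]$, put $a_0=0$ and call position $j$ *blocked* if $a_j=a_{j-1}+1$. Let $G_k$ consist of the $r$-sets with a blocked position among $1,\dots,k-1$.

Subtracting $\min(j,k-1)$ from each $a_j$ maps the $r$-sets outside $G_k$ bijectively onto the $r$-subsets of $[n-k+1]$. Hence
$$|G_k|=\binom nr-\binom{n-k+1}r .$$

If a walk of $r$-sets has length $t\le r+1$ and ends at $a$, then **no position $j<t$ of $a$ is blocked**. Indeed, the previous value of coordinate $j$ lies strictly between $a_{j-1}$ and $a_j$. Both bounds follow from this observation.

**Lower bound.** Taking $t=k$ shows that the last edge of an ordered $P_k^r$ is never in $G_k$.

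**Upper bound.** Let $H$ have no ordered $P_k^r$, and give all its edges the same colour. By $(*)$, $H$ has no walk of length $k$, so all heights are at most $k-1\le r$.

Given an edge $a$ of height $t$, replace $a_t$ by $a_{t-1}+1$. The result is an $r$-set whose first blocked position is exactly $t$, so it lies in $G_k$. It determines $t$ and the $t$-line through $a$, so it determines $a$ by Lemma 3. Thus $|H|\le |G_k|$, which proves the first case of Theorem 1.

**The cyclic case $k=r+1$.** The first and last edges of a cyclic $P_{r+1}^r$ are disjoint, and their vertices alternate along $[n]$. The one with the larger minimum has no blocked position. So $G_{r+1}$ contains no cyclic $P_{r+1}^r$. Together with $\mathrm{ex}_{\circlearrowright}\le\mathrm{ex}_{\to}$, this proves the second case of Theorem 2.

This also proves the ordered Erdős–Ko–Rado theorem of [3]: $G_{r+1}$ is a largest $r$-graph on $[n]$ with no two disjoint alternating edges.

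## 4. The remaining upper bounds

The *gaps* of a tuple $a$ are $g_i=a_{i+1}-a_i$ for $1\le i\le r$, where we set $a_{r+1}=a_1+n$. This convention also defines condition $(C_r)$. All tuples below have positive gaps.

Put $\lambda=1+1/k$, and define the *scale* of a gap $g$ to be $\lfloor\log_\lambda g\rfloor$.

**Lemma 4.**

(a) *If $g_i$ has constant scale along a walk of length $k$, then $(C_i)$ holds.*

(b) *Colour tuples by recording the scales of a fixed selection of their gaps. Consider a set of tuples on one line, on which each recorded gap varies by a factor of at most $R$. This set has at most $3+2k\log_2R$ colours.*

*Proof.* (a) All values of $g_i$ lie in one interval $[s,s+s/k)$. A move of coordinate $i$ decreases $g_i$ by the size of the move, so this size is less than $s/k$. There are fewer than $k$ moves, so $a_i^k-a_i^1<s\le a^1_{i+1}-a^1_i$.

(b) Along a line only two gaps vary, and each varies monotonically. The scale of a recorded gap therefore changes at most $1+\log_\lambda R$ times, and the colour changes at most $2+2\log_\lambda R$ times. Finally, $\log_\lambda R\le k\log_2R$ because $\lambda^k\ge2$. ∎

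### Ordered paths of any length

Let $H$ have no ordered $P_k^r$. Colour its edges by the scales of $g_1,\dots,g_{r-1}$. By Lemma 4(a), there is no monochromatic walk of length $k$.

For each $i$, at most $|\partial H|$ of the $i$-lines meet $H$. By Lemma 4(b), each carries at most $3+2k\log_2n$ colours. So (2) gives (1), and therefore
$$\mathrm{ex}_{\circlearrowright}(n,P_k^r)\le\mathrm{ex}_{\to}(n,P_k^r)=O(n^{r-1}\log n).$$

### Cyclic paths with $k\le 2r-1$

Let $H$ have no cyclic $P_k^r$, and regard its vertices as residues modulo $n$. Write each edge as a tuple
$$a_1<\dots<a_r<a_1+n,\qquad a_1\in[n],$$
choosing the starting vertex so that **$g_{r-1}$ is a smallest of the $r$ gaps**. This gives a set $A\subseteq[2n]^r$ with $|A|=|H|$. Colour $A$ by the scales of all gaps except $g_{r-1}$.

Suppose $A$ has a monochromatic walk of length $k$. By Lemma 4(a), it satisfies $(C_i)$ for every $i\ne r-1$, including $i=r$. It has at most $2r-2$ moves, so coordinate $r-1$ moves at most once, and $(C_{r-1})$ holds by $(*)$. The walk is thus an ordered crossing path inside $[a^1_1,a^1_1+n)$. Modulo $n$ it is a cyclic $P_k^r$ in $H$, a contradiction.

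By (2), it remains to show that $N_i=O(n^{r-1})$ for each $i$.

* If $i\in\{r-1,r\}$, the two gaps that vary along an $i$-line have a constant sum $S$, and one of them is $g_{r-1}$. On $A$, the other one lies in $[S/2,S]$. Lemma 4(b) with $R=2$ gives $N_i\le(3+2k)(2n)^{r-1}$.

* If $i\le r-2$, then $g_{r-1}$ has a constant value $g$ on each $i$-line. The points of $A$ on that line have all their gaps in $[g,n]$. For each $g$, at most $(2n)^{r-2}$ such lines meet $A$. Lemma 4(b) with $R=n/g$ gives
$$N_i\le(2n)^{r-2}\sum_{g=1}^n\Bigl(3+2k\log_2\frac ng\Bigr)=O(n^{r-1}),$$
because $\sum_{g=1}^n\ln(n/g)=\ln(n^n/n!)\le n$.

Hence $\mathrm{ex}_{\circlearrowright}(n,P_k^r)=O(n^{r-1})$ for $k\le 2r-1$.

## 5. The remaining lower bounds

### The bound $\Omega(n^{r-1})$

As in Graham and Sloane [5], sort the $r$-subsets of $[n]$ by their sum modulo $n$. Some residue is taken by at least $\binom nr/n$ sets. No two of these share $r-1$ vertices, so they contain no tight path with two or more edges. This completes the first case of Theorem 2.

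### The bound $\Omega(n^{r-1}\log n)$

One family serves for both theorems. Let $F$ consist of the $r$-sets $a_1<\dots<a_r$ in $[n]$ such that
$$a_1\text{ is even},\qquad a_2,\dots,a_r\text{ are odd},\qquad a_2-a_1\text{ is a power of }3.$$
We may choose any even $a_1\le n/4$, any power $a_2-a_1\le n/4$, and any $r-2$ odd numbers in $(n/2,n]$. Hence $|F|=\Omega(n^{r-1}\log n)$.

**Claim.** *Let $1\le p\le r$. Then $F$ contains no tight path with at least $p+r$ edges for which the list $V_{p-1}V_p\cdots V_{p+r-2}$ is increasing. Here class indices are taken modulo $r$.*

*Proof.* In such a path, the two smallest vertices of each edge lie in $V_{p-1}$ and $V_p$. Put
$$x=v_{p+r-1},\qquad x'=v_{p+2r-1},\qquad y=v_p,\qquad y'=v_{p+r},$$
so that $x<x'<y<y'$. The edges $e_p$, $e_{p+1}$ and $e_{p+r}$ begin with $(x,y)$, $(x,y')$ and $(x',y')$ respectively. So $y-x$, $y'-x$ and $y'-x'$ are powers of $3$.

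The number $y'-x$ exceeds each of the other two, so it is at least three times each of them. But $x'<y$ gives $y'-x<(y-x)+(y'-x')$, a contradiction. ∎

The case $p=2$ says that $F$ has no ordered $P_k^r$ with $k\ge r+2$. This completes the proof of Theorem 1.

Finally, suppose $F$ has a cyclic $P_k^r$ with $k\ge2r$. Every edge has exactly one even vertex, and $e_{t+1}$ arises from $e_t$ by exchanging $v_t$ for $v_{t+r}$. So parity is constant on each class.

The smallest vertex of the path is even and the largest is odd, so they lie in different classes. The increasing rotation of $V_1\cdots V_r$ therefore begins at the start of a class. Since $k\ge 2r\ge p+r$ for every $p\le r$, this contradicts the Claim and completes the proof of Theorem 2. ∎

## References

The references are for attribution only. No result from them is used in the proofs.

1. M. Anastos, Z. Jin, M. Kwan and B. Sudakov, Extremal, enumerative and probabilistic results on ordered hypergraph matchings, *Forum Math. Sigma* 13 (2025); arXiv:2308.12268.
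2. P. Braß, G. Károlyi and P. Valtr, A Turán-type extremal theory of convex geometric graphs, in *Discrete and Computational Geometry: The Goodman–Pollack Festschrift*, Springer, 2003.
3. Z. Füredi, T. Jiang, A. Kostochka, D. Mubayi and J. Verstraëte, Extremal problems for convex geometric hypergraphs and ordered hypergraphs, arXiv:1906.04575. An earlier version is arXiv:1807.05104.
4. Z. Füredi, T. Jiang, A. Kostochka, D. Mubayi and J. Verstraëte, Partitioning ordered hypergraphs, *J. Combin. Theory Ser. A* 177 (2021), 105300; arXiv:1906.03342.
5. R. L. Graham and N. J. A. Sloane, Lower bounds for constant weight codes, *IEEE Trans. Inform. Theory* 26 (1980), 37–43.
6. Y. S. Kupitz and M. Perles, Extremal theory for convex matchings in convex geometric graphs, *Discrete Comput. Geom.* 15 (1996), 195–220.
7. D. Mubayi and J. Verstraëte, Kalai's conjecture for tight trees, arXiv:2609.08012.
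8. J. Pach and G. Tardos, Forbidden paths and cycles in ordered graphs and matrices, *Israel J. Math.* 155 (2006), 359–380.
9. A. Seidenberg, A simple proof of a theorem of Erdős and Szekeres, *J. London Math. Soc.* 34 (1959), 352.
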